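# Feynman's path integral on a closed Riemannian manifold: existence and a curvature dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elworthy–Truman and Cartier–DeWitt-Morette proposed to solve the Schrödinger equation on a Riemannian manifold by an oscillatory integral over Cartan developments of flat paths. We prove that its broken-geodesic approximations converge on every closed manifold under an $i\varepsilon$ prescription. With $n$ equal steps, $\varepsilon$ may be of order $(\log n)/n$, and this order is optimal. At $\varepsilon=0$, convergence depends on the geometry. It holds on every negatively curved manifold and fails whenever the Ricci curvature is positive in some direction. For an open dense set of metrics, it holds exactly when no exponential map decreases volume.

## 1. Introduction

### 1.1 The problem

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\ge2$. Let $E$ be a Hermitian bundle with a unitary connection, and put $\Delta=-\nabla^*\nabla$. This covers tensors, spinors and gauge fields. Let $V$ be a real function that is $\Delta$-bounded with relative bound zero, for example a bounded function or, if $d\ge3$, a Coulomb potential. Put $H=-\frac12\Delta+V$.

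The formula proposed in [ET] and in [CD, §IV.3] is

$$e^{-iTH}\phi(x)=\int\mathcal D\omega\ \exp\Big(\frac i2\int_0^T|\dot\omega|^2-i\int_0^TV(\gamma)\Big)\,P_\gamma^{-1}\phi(\gamma(T)).\tag{1}$$

Here $\omega$ is a path in $T_xM$ starting at $0$, $\gamma$ is its Cartan development, and $P_\gamma$ is parallel transport.

To give (1) a meaning, take a partition $\mathcal P=\{0=t_0<\dots<t_n=T\}$ with steps $\tau_j$ and mesh $|\mathcal P|$. Integrate over the piecewise linear paths $\omega$ with increments $v_j$, so that $\gamma$ is a broken geodesic. For $0<\varepsilon\le1$ put

$$I_{\mathcal P,\varepsilon}\phi(x)=\int_{(T_xM)^n}e^{\frac{i-\varepsilon}2\int|\dot\omega|^2-i\sum_j\tau_jV(\gamma(t_{j-1}))}P_\gamma^{-1}\phi(\gamma(T))\prod_j\Big(\frac{\varepsilon-i}{2\pi\tau_j}\Big)^{d/2}dv_j .$$

Write $\phi[x,v]\in E_x$ for $\phi(\exp_xv)$ transported back along the geodesic, and set

$$F(z)\phi(x)=(2\pi z)^{-d/2}\int_{T_xM}e^{-|v|^2/2z}\phi[x,v]\,dv,\qquad s=\frac1{\varepsilon-i}.$$

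Then

$$I_{\mathcal P,\varepsilon}=e^{-i\tau_1V}F(s\tau_1)\cdots e^{-i\tau_nV}F(s\tau_n).\tag{2}$$

The oscillatory integral $F(i\tau)$ is the strong limit of $F(s\tau)$ on $L^2$ as $\varepsilon\downarrow0$, if this limit exists. In that case (2) also defines $I_{\mathcal P,0}$.

We say that **the undamped formula holds** if $F(i\tau)$ exists for all small $\tau$ and, for every $T>0$, $I_{\mathcal P,0}\to e^{-iTH}$ strongly on $L^2$ as $|\mathcal P|\to0$.

### 1.2 Previous results

In flat space, convergence follows from Trotter's formula [Ne]. The imaginary-time version of (1) is a theorem of Andersson and Driver [AD], extended to bundles by Bär and Pfäffle [BP].

In real time, the best result on (1) that I know is due to Drago, Mazzucchi and Moretti [DMM]. They treat compact Lie groups with bi-invariant metrics and data that are finite sums of eigenfunctions. They handle potentials term by term in the Dyson series, and they state the general Riemannian case as an open problem.

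Fukushima [Fk], extending Miyanishi [Mi], proves convergence on closed manifolds for a different integral. It retains only short geodesic steps, inserts a Van Vleck factor in each step, and converges to the evolution of $H+\mathrm{Scal}/12$. There are also representations under analyticity assumptions [Bu]; see also [ST].

### 1.3 New results

Let $J(x,v)=|\det d_v\exp_x|$. Let $r_c\in(0,\infty]$ be the conjugate radius, that is, the infimum of $|v|$ over the zeros of $J$.

**Theorem A (existence on every closed manifold).** Fix $K>(d+2)/r_c^2$. Suppose that $|\mathcal P|\to0$ and $\varepsilon\to0$, with

$$\varepsilon\ge K|\mathcal P|\log(1/|\mathcal P|).\tag{3}$$

Then $I_{\mathcal P,\varepsilon}\to e^{-iTH}$ strongly on $L^2$. If $V$ and $\phi$ are smooth, then $I_{\mathcal P,\varepsilon}\phi$ converges in $C^\infty$, so (1) holds at every point. For fixed $\varepsilon>0$ the same statements hold with limit $\exp T(s\Delta/2-iV)$.

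**Theorem B (the undamped integral).**

1. If the geodesic flow is Anosov and $J\ge1$ everywhere, the undamped formula holds for all $E$ and $V$. For small $\tau$, the limit defining $F(i\tau)$ exists in operator norm and $\|F(i\tau)\|\le1+C\tau$.
2. If $J<1$ somewhere, the undamped formula fails for $V=0$.

**Corollary.** Take $V=0$.

- The undamped formula holds on every closed manifold of negative sectional curvature.
- It fails if $\mathrm{Ric}(v,v)>0$ for some $v$, or if there are conjugate points.
- On any closed manifold there is a $C^2$-open and dense set of smooth metrics for which it holds if and only if $J\ge1$.

**Theorem C (sharpness).** Let $M$ be the unit sphere $S^3$, with scalar wave functions and $V=0$. Let $\mathcal P_n$ have $n$ equal steps $\tau=T/n$. Suppose $0\le\varepsilon_n\le K\tau\log(1/\tau)$ with $K<\pi^{-2}$. Then there are a real-analytic $\phi$ and a point $x_0$ with $\sup_n|I_{\mathcal P_n,\varepsilon_n}\phi(x_0)|=\infty$. If $\varepsilon_n=0$, this value means the limit as $\varepsilon\downarrow0$, which exists.

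Thus (3) is optimal up to the constant. Theorem B does not decide the case of non-Anosov metrics with $J\ge1$, which form a nowhere dense set. We do not treat the general systems of vector fields also considered in [CD].

The mechanism is as follows. On waves of frequency $|v|/\tau$, one step acts like the true propagator multiplied by $J(x,v)^{-1/2}$. This link between the Jacobian and unitarity goes back to Morette [Mo]. The main difficulty is that the undamped integral contains arbitrarily long geodesic steps, far beyond the reach of stationary phase. Section 4 controls them by an estimate for large spherical means that combines almost optimal smoothing with exponential decay.

We use the standard semiclassical calculus [Z]: functional calculus, composition of Fourier integral operators, Egorov's theorem and the sharp Gårding inequality. The last of these also holds for systems [Hö, §18.1]. Unmarked norms are $L^2$ norms or the corresponding operator norms.

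## 2. Short steps

Let $\pi:SM\to M$ be the unit tangent bundle, with probability measure on each fibre. Let $\varphi_t$ be the geodesic flow and $X$ its generator. Pullback by $\varphi_t$, combined with parallel transport, is a unitary group
$$U^t=e^{itA},\qquad A=-i\nabla_X,$$
on $L^2(SM;\pi^*E)$. The pullback $\pi^*$ is an isometry. We denote its adjoint by $\pi_*$.

Let $G_a(z)$ be the operator $F(z)$ with an amplitude $a(x,v)$ inserted in the integrand. The amplitude may be a homomorphism between Hermitian bundles. If $a=a(|v|)$ is scalar, then

$$G_a(z)=c_dz^{-d/2}\int_0^\infty a(r)e^{-r^2/2z}r^{d-1}\,\pi_*U^r\pi^*\,dr.\tag{4}$$

The spherical mean $\pi_*U^r\pi^*$ is self-adjoint, by reversal of geodesics. For any amplitude, unitarity of $U^r$ gives

$$\|G_a(z)\|\le(2\pi|z|)^{-d/2}\int_{\mathbb R^d}|e^{-|v|^2/2z}|\sup_{x,\,|v'|=|v|}|a(x,v')|\,dv.\tag{5}$$

On $M$ the semiclassical parameter is $\tau$. We identify $\xi\in T^*M$ with $v=-\xi^\sharp$, and put $\Lambda=\tau\sqrt{-\Delta}$.

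**Lemma 1.** Let $a$ be smooth and compactly supported in $\{|v|<r_c\}$, and let $0<\tau\le1$.

(a) We have $G_a(i\tau)=\mathsf P_ae^{i\tau\Delta/2}$, where $\mathsf P_a$ is a semiclassical pseudodifferential operator. The principal symbol of $\mathsf P_a\mathsf P_a^*$ is $aa^*/J$. Consequently
$$\|G_a(i\tau)\|^2\le\sup|a|^2/J+C_a\tau.\tag{6}$$

(b) Suppose $J\ge1$. Suppose $a$ is scalar, radial and supported in $|v|\le R$, where $R\ge1$, and that its derivatives obey bounds independent of $R$. Then one can take $C_a=Ce^{C_0R}$.

*Proof.* (a) After a partition of unity in $(x,v)$, we may use $y=\exp_xv$ as the variable of integration. Each piece has kernel $(2\pi i\tau)^{-d/2}e^{iS(x,y)/\tau}aJ^{-1}$ times parallel transport, where $S=|v|^2/2$.

By the first variation formula, $\nabla_xS=-v$, and $\nabla_yS$ is the final velocity of the geodesic. Hence $|\det\partial_x\partial_yS|=1/J$, and $S$ generates the time-one geodesic flow. The operator $e^{i\tau\Delta/2}$ has the same canonical transformation. Therefore $G_a(i\tau)e^{-i\tau\Delta/2}$ is pseudodifferential.

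The principal symbol of $G_aG_a^*$ is $aa^*J^{-2}/|\det\partial_x\partial_yS|=aa^*/J$. The sharp Gårding inequality gives (6).

(b) We track the constants, writing $\lesssim$ for a bound up to a factor $Ce^{CR}$. Work on the universal cover, where each $\exp_x$ is a diffeomorphism. By Gronwall's inequality, derivatives of fixed order of $\exp$ and of parallel transport are $\lesssim1$ for $|v|\le3R$. Since $J\ge1$, Cramer's rule gives the same for $\exp^{-1}$.

The kernel of $G_aG_a^*$ is the sum over deck transformations of
$$\mathcal K(x,x')=(2\pi\tau)^{-d}\int e^{i\Phi/\tau}p(x,x',v)\,dv,\qquad\Phi=S(x,y)-S(x',y),\quad y=\exp_xv.$$
Here $p$ has derivatives $\lesssim1$, vanishes unless $y$ is within distance $R$ of both $x$ and $x'$, and satisfies $p(x,x,v)=|a|^2/J$.

Write $x'=\exp_xw$. The $v$-derivatives of $\Phi$ are $\lesssim|w|$. Also
$$|w|\lesssim|\exp_y^{-1}x-\exp_y^{-1}x'|=|\nabla_y\Phi|.$$
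Integration by parts gives $|\mathcal K|\lesssim\tau^{-d}(1+|w|/\tau)^{-N}$ for each fixed $N$.

Define $\mathcal K_0$ by replacing $\Phi$ with $\langle v,w\rangle$ and $p$ with $|a|^2/J$ times transport from $x'$ to $x$, and inserting a fixed cutoff equal to $1$ near $w=0$. It satisfies the same bound. We claim that
$$|\mathcal K-\mathcal K_0|\lesssim\tau^{1-d}(1+|w|/\tau)^{-d-1}.$$

Take $C'$ large. For $|w|\ge e^{-C'R}$, each kernel satisfies this bound separately. For $|w|\le e^{-C'R}$, interpolate linearly between the two phases and between the two amplitudes. The difference $\Phi-\langle v,w\rangle$ and its $v$-derivatives are $\lesssim|w|^2$, so every interpolated phase has gradient at least $|w|/2$. Differentiating in the interpolation parameter produces a factor $\lesssim|w|+|w|^2/\tau$. Integration by parts now proves the claim.

By Schur's test, the operators defined by $\mathcal K$ and $\mathcal K_0$ differ by $\lesssim\tau$. The second is a quantization of $|a|^2/J$, whose symbol seminorms are $\lesssim1$. The constant in the sharp Gårding inequality is controlled by finitely many seminorms, which proves (b). ∎

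The next lemma interpolates between real and imaginary time.

**Lemma 2.** Let $a$ be as in Lemma 1(a), and put $m_a=\sup|a|\max(1,J^{-1/2})$. There is a constant $C$ such that
$$\|G_a(z)\|\le m_ae^{C\operatorname{Im}z}\qquad(0\le\arg z\le\pi/2).$$

*Proof.* On the positive real axis the bound follows from (5). On the imaginary axis it follows from (6) for $|z|\le1$, and from (5) for $|z|\ge1$.

The function $e^{iCz}G_a(z)$ is therefore bounded by $m_a$ on both boundary rays. It is holomorphic in the quadrant and is $O(|z|^{-d/2})$ there. Apply the Phragmén–Lindelöf principle in the variable $1/z$. ∎

**Lemma 3.** Let $a$ be a smooth compactly supported radial function, equal to $1$ for $|v|\le R$. Put $D(z)=F(z)-G_a(z)$.

(a) For smooth $\phi$, $D(z)\phi$ extends continuously in $L^2$ to $\operatorname{Re}z\ge0$, $z\ne0$. Uniformly in this half-plane, as $z\to0$,
$$F(z)\phi=\phi+\tfrac z2\Delta\phi+O(|z|^2).\tag{7}$$

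(b) If $\theta\in C_c^\infty((-R,R))$ is even, then $\|D(\pm i\tau)\theta(\Lambda)\|=O(\tau^\infty)$.

*Proof.* (a) All $r$-derivatives of $U^r\pi^*\phi$ are bounded in $L^2$, uniformly in $r$. In (4), with amplitude $1-a$, integrate by parts $N>d$ times using $-(z/r)\partial_r$. This gives an absolutely convergent integral of size $O(|z|^{N-d/2})$.

The value $G_a(z)\phi(x)$ is the Euclidean heat evolution of $v\mapsto a(|v|)\phi[x,v]$ at time $z$, evaluated at $v=0$. Expand its Fourier multiplier to first order. Since $\Delta_v\phi[x,v]|_{v=0}=\Delta\phi(x)$, this gives (7).

(b) In a chart, $\theta(\Lambda)\phi$ is a superposition of waves $e^{ix\cdot\xi/\tau}$ with amplitudes supported in $|\xi|_g\le R'<R$. The remainder is $O(\tau^\infty)\|\phi\|$ in $C^\infty$.

Along a unit-speed geodesic $x(r)$, the resulting phase is $\pm r^2/2+x(r)\cdot\xi$. For $r\ge R$ its derivative has modulus at least $r-R'$, and its higher derivatives are bounded. Partition the $r$-axis into short intervals and integrate by parts on each. An interval at position $r$ contributes $O((\tau/r)^N)\|\phi\|$ for every $N$. The remainder is treated as in (a). ∎

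We use the familiar principle that stability and consistency imply convergence, as in [Ch, Fk].

**Lemma 4.** Suppose $|\mathcal P|\to0$, $s\to s_0$, and $\|F(s\tau_j)\|\le1+C\tau_j$ uniformly. The value $\varepsilon=0$ is allowed. Then (2) converges strongly to $e^{T\mathcal L}$, where $\mathcal L=s_0\Delta/2-iV$.

*Proof.* The operator $\mathcal L$, with domain $H^2$, generates a contraction semigroup. By (7) and dominated convergence,
$$e^{-i\tau_jV}F(s\tau_j)\psi=\psi+\tau_j\mathcal L\psi+o(\tau_j),$$
uniformly on bounded subsets of any finite-dimensional space of smooth sections.

Let $\phi\in H^2$ and $u(t)=e^{t\mathcal L}\phi$. Let $u_N(t)$ be the projection of $u(t)$ on the first $N$ eigenspaces of $\Delta$. Then $u_N\to u$ in $C([0,T];H^2)\cap C^1([0,T];L^2)$. Telescoping along $u_N$ gives
$$\limsup\|I_{\mathcal P,\varepsilon}u_N(0)-u_N(T)\|\le Te^{CT}\sup_t\|u_N'-\mathcal Lu_N\|.$$
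Let $N\to\infty$. Uniform boundedness and density of $H^2$ complete the proof. ∎

## 3. Proof of Theorem A

Choose $r_0<r_c$ with $Kr_0^2\ge d+2$. Choose a radial cutoff $0\le\chi\le1$, equal to $1$ for $|v|\le r_0$ and compactly supported in $|v|<r_c$.

Let $\tau$ be a step of $\mathcal P$, and put $z=s\tau$. For small mesh, (3) gives $\varepsilon/\tau\ge K\log(1/\tau)$. We prove that for every $k\ge0$ and small mesh,

$$\|\nabla^kF(z)\phi\|\le\|\nabla^k\phi\|+C_k\tau\|\phi\|_{H^k}.\tag{8}$$

Differentiate $\phi[x,v]$ in $x$, keeping $v$ parallel. The corresponding Jacobi field has zero initial derivative. So the result has the form
$$(1+O(|v|^2))(\nabla\phi)[x,v]+O(|v|)\phi[x,v],$$
where the second term comes from the curvature of $E$. By induction,
$$\nabla^kF(z)\phi=\sum_{j\le k}G_{a_j}(z)\nabla^j\phi.$$
The amplitudes $a_j$ are smooth and $O(e^{C_k|v|})$. They satisfy $a_k=1+O(|v|^2)$, and $a_j(x,0)=0$ for $j<k$.

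*Long steps.* By (5),
$$\|G_{(1-\chi)a_j}(z)\|\le C\tau^{-d/2}e^{-\varepsilon r_0^2/2\tau}\le C\tau.$$

*Short steps, $j<k$.* Write $\chi a_j$ as a smooth compactly supported amplitude contracted with $v$. Integrate by parts using $ve^{-|v|^2/2z}=-z\nabla_ve^{-|v|^2/2z}$. Lemma 2 bounds the result by $C\tau\|\phi\|_{H^{j+1}}$.

*Short steps, $j=k$.* Since $J=1+O(|v|^2)$, we can fix $\beta$ so large that $b=\chi a_ke^{-\beta|v|^2/2}$ satisfies $m_b\le1$. Define $w$ by $1/w=1/z-\beta$. For small mesh we have $\varepsilon/\tau\ge\beta$, so $w$ lies in the first quadrant and $|w|\le\tau$. Moreover,
$$G_{\chi a_k}(z)=(1+\beta w)^{d/2}G_b(w).$$
By Lemma 2, this has norm at most $1+C\tau$.

This proves (8). The case $k=0$ and Lemma 4 give strong convergence. If $V$ and $\phi$ are smooth, (8) bounds $I_{\mathcal P,\varepsilon}\phi$ in every $H^k$. Interpolation then gives convergence in $C^\infty$. ∎

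## 4. Long steps

Throughout this section the geodesic flow is Anosov. Our goal is the following bound.

**Proposition 5.** Assume also that $J\ge1$. Let $b$ range over a bounded subset of $C^\infty(\mathbb R)$ consisting of functions supported in $[-1,1]$. There are $k_0,\tau_0,C$ such that
$$\|G_{b(|v|-k)}(i\tau)\|\le Ck^{-2}\qquad(k\ge k_0,\ 0<\tau\le\tau_0).$$

It will follow from an estimate for spherical means at frequency $1/h$.

**Proposition 6.** There are $c_1>0$ and $k_0$ with the following property. Let $\mathsf m=\int_{-1}^1\mu(t)U^t\,dt$ depend on a small parameter $h$, and suppose that

$$\|\mu\|_{L^1}=O(h^{-1}),\qquad\|\mathsf m\|=O(1),\qquad\|\mathsf m\,\mathbf 1_{\{|hA+1|>1/8\}}\|=O(h^\infty).\tag{9}$$

Then for every $\nu>0$, uniformly for $k_0\le k\le1/h$,
$$\|\pi_*U^k\mathsf m\,\pi^*\|\le C_\nu h^{(d-1)/2-\nu}e^{-c_1k}+O(h^\infty).$$
The constants depend on $\mathsf m$ only through those in (9).

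The phase-space picture used below comes from the microlocal approach [Ts, NZ, FT] to exponential mixing [Do, Li]. We prove the required estimates directly, because the power of $h$ is essential. For large spherical means on hyperbolic surfaces, see [Fa].

### 4.1 Phase space

Let $\alpha$ be the contact form of $SM$, and let $\mathcal C=\ker\alpha=E^s\oplus E^u$. Write a covector as
$$\eta=\sigma\alpha+\zeta,\qquad\sigma=\eta(X),\quad\zeta\in\mathcal C^*.$$
Decompose $\zeta=\zeta_++\zeta_-$, where $\zeta_+$ annihilates $E^s$ and $\zeta_-$ annihilates $E^u$.

The operator $U^t$ moves covectors by $\kappa_t\eta=\eta\circ d\varphi_t$. This map preserves $\sigma$. As $t\to+\infty$, it expands $\zeta_+$ and contracts $\zeta_-$ exponentially.

The vertical bundle $\ker d\pi\subset\mathcal C$ is transverse in $\mathcal C$ to both $E^s$ and $E^u$ [Kl, Eb]. Let $\mathcal W\subset T^*SM$ be its annihilator. By transversality, $|\zeta_+|\asymp|\zeta_-|$ on $\mathcal W$. We can therefore fix $L\ge2$ such that, for all $t\ge L-1$,

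$$|\kappa_t\zeta_+|\ge4|\zeta_+|,\qquad|\kappa_t\zeta_-|\le\tfrac14|\zeta_-|,\tag{10}$$

$$\kappa_t\mathcal W\subset\{|\zeta_+|\ge4|\zeta_-|\},\qquad\kappa_{-t}\mathcal W\subset\{|\zeta_+|\le|\zeta_-|\}.\tag{11}$$

Transversality also shows that $d\varphi_r$ expands the vertical bundle exponentially and carries it towards $E^u$, on which $d\pi$ is uniformly injective. For $|v|=r$, the Jacobian $J$ equals $r^{1-d}|\det(d\pi\circ d\varphi_r|_{\ker d\pi})|$. Hence

$$J(x,v)\ge e^{c|v|}\quad\text{for large }|v|.\tag{12}$$

Fix $\delta\in(\frac14,\frac12)$. Let $\Psi_\delta$ be the class of $h$-pseudodifferential operators on $SM$ whose local symbols satisfy
$$|\partial_y^a\partial_\eta^bq|\le C_{ab}\,h^{-\delta(|a|+|b|)}\langle\eta\rangle^{-|b|}.$$
Fix a quantization with $\mathrm{Op}(1)=1$. We say that an operator *lives in* a closed set if its full symbols vanish outside that set, modulo $h^\infty S^{-\infty}$. We write $\equiv$ for equality up to $O(h^\infty)$ in norm.

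We use the following standard facts [Z, Chapters 4 and 9; DG, §3].

- Operators in $\Psi_\delta$ are uniformly bounded, and $\|\mathrm{Op}(q)\|\le\sup|q|+o(1)$.
- A product lives in the intersection of the sets in which its factors live.
- For bounded $t$, the map $B\mapsto U^tBU^{-t}$ preserves $\Psi_\delta$ and moves these sets by $\kappa_t$. This is invariance under diffeomorphisms.

Call $B\in\Psi_\delta$ *central* if it lives in $\{|\sigma+1|\le\frac12,\ |\zeta|\le Ch^\delta\}$ for some fixed $C$.

### 4.2 Two estimates

**Lemma 7.** If $B\in\Psi_\delta$ lives in a set disjoint from $\mathcal W$, then $B\pi^*\equiv0$. If $B$ is central, then $\|B\pi^*\|\le Ch^{\delta(d-1)/2}$.

*Proof.* Use local coordinates $(x,\theta)$ on $SM$, with $\theta$ in the fibre. An operator with full left symbol $q(x,\theta,\xi,\xi')$ acts on functions of $x$ as $q(x,\theta,hD_x,0)$. This proves the first statement.

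For the second, let $q$ be the symbol of $B^*B$. The operator $\pi_*B^*B\pi^*$ has local symbol $\int q(x,\theta,\xi,0)\,d\theta$. At the covector $(\xi,0)$ we have $\sigma=\xi(\theta)$, and $\zeta$ is the component of $\xi$ orthogonal to $\theta$. So the integrand is supported in a set of directions of measure $O(h^{\delta(d-1)})$. The integrated symbol is thus $h^{\delta(d-1)}$ times a symbol of the same class. Uniform $L^2$ boundedness proves the claim. ∎

**Lemma 8.** There are $c_2,c_3>0$, independent of $\delta$, such that for central $B,B'$,
$$\|BU^tB'\|\le Ch^{\delta-1/2}e^{-c_2t}\qquad(0\le t\le c_3\log(1/h)).$$

*Proof.* For a vector field $Y$ tangent to $\mathcal C$, the symbol of $-ih\nabla_Y$ is $\zeta(Y)$. Consequently
$$\|\nabla_{\mathcal C}B'\|+\|\nabla_{\mathcal C}B^*\|\le Ch^{\delta-1}.\tag{13}$$
Let $f=U^tB'f_0$ and $f'=B^*f_0'$, where $\|f_0\|=\|f_0'\|=1$. We estimate $\langle f,f'\rangle$.

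Choose a partition $\sum_j\vartheta_j^2=1$, subordinate to balls of radius $h^{1/4}$ with centres $y_j$ and bounded overlap, such that $\partial^a\vartheta_j=O(h^{-|a|/4})$. Around $y_j$, trivialize the bundle unitarily and choose Darboux coordinates $(q,p,u)$ with
$$\alpha=du+q\cdot dp,\qquad\partial_{q_1}(y_j)\in E^s.$$
These charts can be chosen with uniform bounds. This follows from compactness and from the unitary symmetries of the standard contact form, which act transitively on contact directions at the origin.

In these coordinates $X=\partial_u$, and Liouville measure has constant density. The fields
$$Y=\partial_{q_1},\qquad Z=\partial_{p_1}-q_1\partial_u$$
are tangent to $\mathcal C$.

Take the Fourier transform in $(p_1,u)$, with dual variables $(\varpi,\lambda)$. Then $Z$ becomes multiplication by $i(\varpi-\lambda q_1)$. In the variable $q_1$, use the elementary inequalities
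$$\|\psi\|_\infty^2\le2\|\psi\|\,\|\psi'\|,\qquad\|\psi\|_1^2\le C\|\psi\|\,\|(q_1-\varpi/\lambda)\psi\|.$$
Since $B$ is central, the part of $\vartheta_jf'$ with $|h\lambda|\le\frac14$ is $O(h^\infty)$. Integrating in the remaining variables by Hölder's inequality gives

$$|\langle\vartheta_jf,\vartheta_jf'\rangle|\le Ch^{1/2}\big(\|\vartheta_jf\|\,\|Y(\vartheta_jf)\|\,\|\vartheta_jf'\|\,\|Z(\vartheta_jf')\|\big)^{1/2}+O(h^\infty).\tag{14}$$

By (13), $\big(\sum_j\|Z(\vartheta_jf')\|^2\big)^{1/2}\le Ch^{\delta-1}$.

The vector $Y(y_j)$ is stable, and $\|\varphi_t\|_{C^2}\le Ce^{Ct}$. Hence $|d\varphi_tY|\le C(e^{-ct}+h^{1/4}e^{Ct})$ on the $j$th ball. Derivatives of parallel transport cost $O(e^{Ct})$, and derivatives of $\vartheta_j$ cost $O(h^{-1/4})$. Since $\varphi_t$ preserves $\mathcal C$ and volume, (13) gives
$$\Big(\sum_j\|Y(\vartheta_jf)\|^2\Big)^{1/2}\le C(e^{-ct}+h^{1/4}e^{Ct})h^{\delta-1}\le C'e^{-ct}h^{\delta-1},$$
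provided $c_3$ is small. Sum (14) over $j$ by Hölder's inequality. This proves the lemma with $c_2=c/2$. ∎

### 4.3 Proof of Proposition 6

We split the evolving state into an outgoing part, which never returns, and a central part, which decays by Lemma 8.

**Cutoffs.** In this paragraph and in Steps 1 and 2, sets are described in the rescaled variable $\hat\zeta=\zeta/(h^\delta\langle\sigma\rangle)$. Put
$$\rho=\frac{|\hat\zeta_+|}{1+|\hat\zeta_-|}.$$
By (10), $\rho\circ\kappa_t\ge4\rho$ for $t\ge L-1$. Choose smooth functions $f,\chi:\mathcal C^*\to[0,1]$ as follows.

- The function $f$ vanishes on $\{\rho\le1\}$, equals $1$ on $\{\rho\ge2\}$, and is homogeneous of degree zero for large $|\hat\zeta|$. This is possible because the two sets have disjoint closures in the fibrewise radial compactification.
- The function $\chi$ is compactly supported in $\{|\hat\zeta_-|\le2\}$ and equals $1$ near $\{|\hat\zeta_+|\le4,\ |\hat\zeta_-|\le1\}$.

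Both $f(\hat\zeta)$ and $\chi(\hat\zeta)$ satisfy the symbol estimates for $\Psi_\delta$. Indeed, where $\hat\zeta$ is bounded we have $\langle\eta\rangle\asymp\langle\sigma\rangle$. Elsewhere both functions are homogeneous of degree zero in $\zeta$, and $|\zeta|\ge ch^\delta\langle\eta\rangle$.

Put
$$Q=\mathrm{Op}(f)^*\mathrm{Op}(f),\qquad B=\mathrm{Op}(\chi)^*\mathrm{Op}(\chi).$$
For small $h$ we have $0\le Q,B\le2$. So $1-Q$ and $1-B$ are exact contractions, which will prevent errors from growing. Finally put
$$W(t)=(1-Q)U^t\mathsf m\,\pi^*.$$

**Step 1: the outgoing part does not return.** We claim that
$$(1-Q)U^tQ\equiv0\qquad(L\le t\le1/h).\tag{15}$$
For $t\in[L,2L]$, this holds because $\kappa_t\{\rho\ge1\}\subset\{\rho\ge4\}$. Inserting $1=Q+(1-Q)$ gives
$$\|(1-Q)U^{t+L}Q\|\le\|(1-Q)U^tQ\|+O(h^\infty).$$
At most $1/h$ iterations are needed, so (15) follows.

**Step 2: the remaining part is central.** First,
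$$(1-B)(1-Q)U^t\pi^*\equiv0\qquad(L-1\le t\le2L+1).\tag{16}$$
Indeed, by (11), a point of $\kappa_t\mathcal W$ with $\rho\le2$ has $|\hat\zeta_+|\le4$ and $|\hat\zeta_-|\le1$. Thus $\chi=1$ near that point, and Lemma 7 applies.

Second,
$$(1-B)(1-Q)U^LB\equiv0.\tag{17}$$
Indeed, a point of $\kappa_L(\operatorname{supp}\chi)$ with $\rho\le2$ has $|\hat\zeta_-|\le\frac12$ and $|\hat\zeta_+|\le3$.

By (16) and (9), $(1-B)W(t)\equiv0$ for $t\in[L,2L]$. By (15) and (17),
$$\|(1-B)W(t+L)\|\le\|(1-B)W(t)\|+O(h^\infty).$$
Hence $W(t)\equiv BW(t)$ for $L\le t\le1/h$.

It remains to localize $\sigma$. Choose an $h$-independent $\psi\in C_c^\infty(T^*SM)$, supported in $|\sigma+1|\le\frac13$ and equal to $1$ near $\{|\sigma+1|\le\frac14,\ \zeta=0\}$. Put $\Gamma=(1-\mathrm{Op}(\psi))B(1-Q)$.

If $|\sigma_0+1|\le\frac18$, then $|\sigma-\sigma_0|\ge c\langle\eta\rangle$ on the set where $\Gamma$ lives. The elliptic parametrix construction therefore gives
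$$\Gamma\equiv\Gamma_{N,\sigma_0}(hA-\sigma_0)^N,$$
with $\Gamma_{N,\sigma_0}$ uniformly bounded for each $N$. Divide the spectral interval $|hA+1|\le\frac18$ into intervals of length at most $h$, and use the last condition in (9). This shows that $\Gamma\mathsf m\equiv0$.

Since $\mathsf m$ commutes with $U^t$, we conclude that
$$W(t)\equiv B_0W(t)\qquad(L\le t\le1/h),\tag{18}$$
where $B_0=\mathrm{Op}(\psi)B$ is central.

**Step 3: the two ends.** Choose a central $B_1$ that equals $1$ microlocally on $\{|\sigma+1|\le\frac13,\ |\zeta|\le C'h^\delta\}$, with $C'$ large. The operator $U^L\mathsf m$ involves only bounded times, so (18) gives
$$W(L)\equiv B_0(1-Q)U^L\mathsf m\,B_1\pi^*.$$
By Lemma 7, $\|W(L)\|\le Ch^{\delta(d-1)/2}$.

On $\kappa_{-L}\mathcal W$ we have $\rho<1$, by (11). So $QU^{-L}\pi^*\equiv0$, and by taking adjoints $\pi_*U^LQ\equiv0$. Therefore
$$\pi_*U^k\mathsf m\,\pi^*\equiv\pi_*U^LB_0W(k-L).$$
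The operator $U^LB_0U^{-L}$ is central. By the adjoint form of Lemma 7, $\|\pi_*U^LB_0\|\le Ch^{\delta(d-1)/2}$.

**Step 4: decay.** Put $\ell_*=c_3\log(1/h)$, and let $L\le\ell\le\ell_*$. For $L\le t\le1/h-\ell$, (15) and (18) give
$$W(t+\ell)\equiv B_0(1-Q)U^\ell B_0W(t).$$
By Lemma 8,
$$\|W(t+\ell)\|\le Ch^{\delta-1/2}e^{-c_2\ell}\|W(t)\|+O(h^\infty).\tag{19}$$

Take $\frac12-\delta<c_2c_3/4$. Then for small $h$ and $\ell\in[\ell_*/2,\ell_*]$, the factor in (19) is at most $e^{-c_2\ell/2}$.

Let $k\ge3L$. If $k-2L\le\ell_*$, apply (19) once. Otherwise divide $[L,k-L]$ into intervals with lengths in $[\ell_*/2,\ell_*]$ and iterate. In both cases,
$$\|W(k-L)\|\le Ch^{\delta-1/2}e^{-c_2k/2}\|W(L)\|+O(h^\infty).$$

Combined with Step 3, the total power of $h$ is
$$\delta(d-1)+\delta-\tfrac12=\tfrac{d-1}2-d(\tfrac12-\delta).$$
Taking $\delta$ close to $\frac12$ proves the proposition, with $c_1=c_2/2$. ∎

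### 4.4 Proof of Proposition 5

Let $C_0$ be as in Lemma 1(b). If $\tau\le e^{-2C_0k}$, that lemma and (12) give
$$\|G_{b(|v|-k)}(i\tau)\|^2\le Ce^{-ck}+Ce^{-C_0k},$$
which suffices.

Now suppose $\tau>e^{-2C_0k}$. Put $h=\tau/k$, so that $k\le1/h\le ke^{2C_0k}$. By (4),
$$G_{b(|v|-k)}(i\tau)=c_d'\,(k/h)^{(d-1)/2}\,\pi_*U^k\mathsf m\,\pi^*,$$
where $\mathsf m$ is defined by
$$\mu(t)=\tau^{-1/2}b(t)(1+t/k)^{d-1}e^{i(k+t)^2/2\tau}.$$

We check (9). The bound on $\|\mu\|_{L^1}$ is clear. We have $\mathsf m=m(A)$, where $m(\lambda)=\int\mu(t)e^{it\lambda}dt$. Van der Corput's lemma gives $|m|\le C$. The derivative of the phase is $h^{-1}(1+h\lambda+t/k)$. So for $k\ge16$, integration by parts gives $m(\lambda)=O(h^\infty)$ when $|1+h\lambda|>\frac18$.

Proposition 6 now bounds the norm by
$$Ck^{(d-1)/2}h^{-\nu}e^{-c_1k}+O(h^\infty).$$
Choose $\nu=c_1/(4C_0)$. The first term then decays exponentially in $k$. The second is $O(k^{-2})$, because $h\le1/k$. ∎

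## 5. Proof of Theorem B and the Corollary

### 5.1 Convergence

Choose $0\le b\in C_c^\infty((-1,1))$ with $\sum_{k\in\mathbb Z}b(r-k)=1$. For a large integer $R$, put
$$a(r)=1-\sum_{k>R}b(r-k).$$
Then $a=1$ on $[0,R]$, and $a=0$ on $[R+1,\infty)$.

With $\beta=\varepsilon/\tau$, we have
$$F(s\tau)=(1+i\varepsilon)^{d/2}\,G_{e^{-\beta|v|^2/2}}(i\tau).$$
The functions $t\mapsto b(t)e^{-\beta(k+t)^2/2}$, for $\beta\ge0$ and $k\ge2$, form a bounded subset of $C^\infty$. By Proposition 5 and dominated convergence in $k$, $F(s\tau)$ converges in norm as $\varepsilon\downarrow0$. Its limit is
$$F(i\tau)=G+D,\qquad G=G_a(i\tau),\qquad\|D\|\le C/R.$$

Fix $R$ so large that $\|D\|\le\frac1{10}$ and, using (12), $J\ge2$ for $|v|\ge R-4$. For small $\tau$, (6) gives $\|G\|\le2$. Hence
$$F(i\tau)F(i\tau)^*=GG^*+\mathcal E,\qquad\mathcal E=GD^*+DG^*+DD^*,\qquad\|\mathcal E\|\le\tfrac12.$$

We show that $\mathcal E$ acts only at frequencies where $J\ge2$. Choose an even smooth function $0\le q\le1$, equal to $0$ on $[0,R-4]$ and to $1$ on $[R-3,\infty)$. Choose an even $\theta\in C_c^\infty((-R,R))$, equal to $1$ on $[0,R-2]$.

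By Lemma 3(b) and its adjoint, both $(1-q(\Lambda))D$ and $\theta(\Lambda)D^*$ are $O(\tau^\infty)$. By Lemma 1(a), so is $(1-q(\Lambda))G(1-\theta(\Lambda))$. It follows that $(1-q(\Lambda))\mathcal E=O(\tau^\infty)$. Since $\mathcal E$ is self-adjoint,
$$F(i\tau)F(i\tau)^*\le GG^*+\tfrac12q(\Lambda)^2+O(\tau^\infty).$$

The operator $GG^*+\frac12q(\Lambda)^2$ is pseudodifferential, with principal symbol $a^2/J+q^2/2\le1$. The sharp Gårding inequality gives $\|F(i\tau)\|\le1+C\tau$. Lemma 4 completes the proof of part 1. ∎

### 5.2 Failure

Let $V=0$, and suppose that the undamped formula holds. By the uniform boundedness principle, there is a constant $C_*$ such that $\|I_{\mathcal P,0}\|\le C_*$ for all sufficiently fine partitions of $[0,1]$.

Fix integers $0=n_1<\dots<n_m$, and put $\mathcal U=e^{i\tau\Delta/2}$. For small $\tau$, consider partitions that contain the $m$ steps $[n_j\tau,(n_j+1)\tau]$. Refine the rest of $[0,1]$ indefinitely. On the refined intervals, the products converge strongly to the true propagator. Hence

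$$\big\|F(i\tau)\,\mathcal U^{n_2-n_1-1}F(i\tau)\cdots\mathcal U^{n_m-n_{m-1}-1}F(i\tau)\big\|\le C_*.\tag{20}$$

In particular $\|F(i\tau)\|\le C_*$.

Fix $R'<R<r_c$. Let $a$ be a radial cutoff as in Lemmas 1 and 3, equal to $1$ for $|v|\le R$. Let $\theta$ be as in Lemma 3(b), equal to $1$ on $[0,R']$. Multiply the product in (20) on the right by $\theta(\Lambda)$.

Both $\mathcal U$ and $G_a(i\tau)=\mathsf P_a\mathcal U$ preserve localization in $|\xi|$. By Lemma 3(b), we may therefore replace each $F(i\tau)$ by $\mathsf P_a\mathcal U$, working from right to left. The total error is $O(\tau^\infty)$. We obtain
$$\Big\|\Big(\prod_{j=1}^m\mathcal U^{n_j}\mathsf P_a\,\mathcal U^{-n_j}\Big)\theta(\Lambda)\Big\|\le C,$$
for small $\tau$, with $C$ independent of $m$ and of the $n_j$.

Let $\mathcal G$ be the time-one geodesic map on $TM$. By Egorov's theorem, the operator just displayed is pseudodifferential. As $\tau\to0$, the lower limit of its norm is at least the supremum of its principal symbol. The principal symbol of $\mathsf P_a$ is $aJ^{-1/2}$ times a unitary matrix. Therefore

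$$\prod_{j=1}^mJ(\mathcal G^{n_j}v)^{-1/2}\le C\qquad(|v|\le R').\tag{21}$$

Suppose $J<1$ somewhere. Then $J<1$ at some point with $|v|<r_c$, because $J$ tends to zero at a first conjugate point. For suitable $R'<r_c$ and $c<1$, the open set
$$O=\{|v|<R',\ J<c\}$$
is nonempty. The map $\mathcal G$ preserves the finite Liouville measure of $\{|v|<R'\}$. By Poincaré recurrence, some $v\in O$ returns to $O$ infinitely often.

Take the $n_j$ to be its first $m$ visiting times. Then (21) gives $c^{-m/2}\le C$ for every $m$, a contradiction. ∎

**Remark on equal steps.** If $\int_M\mathrm{Scal}>0$, the powers $F(i\tau)^m$, for small $\tau$ and $m\tau\le1$, cannot exist and be uniformly bounded. Otherwise (21) would hold with $n_j=j-1$. Taking logarithms, integrating and letting $m\to\infty$ would give $\int_{|v|=r}\log J\ge0$. For small $r$ this contradicts the expansion

$$J=1-\tfrac16\mathrm{Ric}(v,v)+O(|v|^3).\tag{22}$$

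### 5.3 Proof of the Corollary

In negative sectional curvature the geodesic flow is Anosov, and $J\ge1$ by Rauch comparison. A positive Ricci direction gives $J<1$ somewhere, by (22). A conjugate point gives $J=0$ somewhere.

The set $\mathcal S$ of smooth metrics with $J\ge1$ is closed in the $C^2$ topology, and these metrics have no conjugate points. Ruggiero [Ru] proved that the $C^2$-interior of the set of metrics without conjugate points consists of Anosov metrics.

Thus part 1 of Theorem B applies on the interior of $\mathcal S$, and part 2 applies on the complement of $\mathcal S$. The union of these two sets is open and dense. ∎

## 6. Proof of Theorem C

Fix $x_0\in S^3$, and let $r$ denote the distance from $x_0$. For integers $\lambda\ge1$, the zonal eigenfunctions are
$$Z_\lambda(r)=\frac{\sin\lambda r}{\lambda\sin r}=\frac1\lambda\sum_m\cos mr,\qquad m=-(\lambda-1),-(\lambda-3),\dots,\lambda-1.$$
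The spherical mean of radius $r$ acts on the corresponding eigenspace as multiplication by $Z_\lambda(r)$. By (4), $F(z)$ acts on it as multiplication by

$$f_\lambda(z)=\frac1\lambda\sum_m(1-zm^2)e^{-zm^2/2}.\tag{23}$$

In particular $|f_\lambda(z)|\le1+|z|\lambda^2$ for $\operatorname{Re}z\ge0$. So for smooth data and a fixed partition, the limit $\varepsilon\downarrow0$ exists pointwise.

Write $z=s\tau=y(\varepsilon_n+i)$, where $y=\tau/(1+\varepsilon_n^2)$. Consider the even integers $m=2l$ with
$$l=\frac\pi{2y}+u,\qquad|u|\le\tfrac15y^{-1/2}.$$
There are at least $c\tau^{-1/2}$ of them. For these $m$,
$$\frac{ym^2}2=2\pi l-\frac{\pi^2}{2y}+2yu^2,\qquad 1-zm^2=-\frac{i\pi^2}{y}(1+o(1)),$$
and
$$|e^{-zm^2/2}|\ge\tau^{K\pi^2/2+o(1)}.$$

Since $l$ is an integer and $2yu^2<\frac1{10}$, the corresponding terms of (23) have nearly the same argument. Their sum therefore has modulus at least $\tau^{-3/2+K\pi^2/2+o(1)}$.

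Twice this sum equals $\lambda''f_{\lambda''}-\lambda'f_{\lambda'}$, for two odd integers $\lambda',\lambda''=O(1/\tau)$. Since $K\pi^2<1$, there are $c>0$ and integers $\lambda_n\le Cn$ such that $|f_{\lambda_n}(z)|\ge n^c$ for all large $n$.

For $(a_\lambda)\in\ell^1$, the function $\phi=\sum_\lambda a_\lambda e^{-\lambda}Z_\lambda$ is real-analytic, and
$$I_{\mathcal P_n,\varepsilon_n}\phi(x_0)=\sum_\lambda a_\lambda e^{-\lambda}f_\lambda(z)^n.$$
As functionals on $\ell^1$, these expressions have norms at least $e^{-Cn}n^{cn}$, which tends to infinity. The uniform boundedness principle gives the required $\phi$. ∎

**Remark.** Suppose a functional on the Cameron–Martin space is the Fourier transform of a finite measure. Then all its polygonal integrals are bounded by the total variation of that measure. So for the analytic $\phi$ of Theorem C, the functional $\omega\mapsto\phi(\gamma(T))$ lies outside the Albeverio–Høegh-Krohn class [AH]. The integrability asserted after (II.22) in [CD] is therefore false in the sense defined there. Theorems A and B give senses in which formula (1) is true.
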